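# Generic optimal growth of Sobolev norms in every dimension: a sharp resonance criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study order-zero, time quasi-periodic perturbations of harmonic oscillators on $\mathbb R^d$ with arbitrary frequencies, and of $\sqrt{-\Delta+m_0^2}$ on Zoll manifolds. We determine exactly for which frequencies the maximal growth rate $t^r$ of the $\mathcal H^r$ norm occurs. If an explicit resonance condition holds, it occurs for an open dense set of perturbations, and for all data outside a closed subspace of infinite codimension. If the condition fails, every solution is $o(t^r)$ for every perturbation. No restriction on the dimension, smallness assumption or Diophantine condition is needed. On Zoll manifolds the result also holds within the class of real multiplicative potentials.

## 1. Introduction

We consider
$$i\partial_t\psi=(K_0+V(t))\psi,\qquad \|\psi\|_r=\|(1+K_0)^r\psi\|_{L^2},\tag{1}$$
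where $V(t)$ is a symmetric pseudodifferential operator of order zero. We write $\mathcal H^r$ for the corresponding Sobolev scale. In the models below, Maspero and Robert [MR] proved that
$$\|\psi(t)\|_r\le C_r\langle t\rangle^r\|\psi(0)\|_r,\qquad r>0.\tag{2}$$

### 1.1. Previous results

Delort [D] constructed a perturbation of the one-dimensional oscillator that attains the rate in (2). Maspero [M1] gave a general construction. If $\operatorname{spec}K_0\subset\mathbb N+\lambda$ and $e^{-itA}$ has growing orbits, then so does (1) with the special perturbation $V(t)=e^{-itK_0}Ae^{itK_0}$. He applied this to the oscillator on $\mathbb R$, the half-wave equation on the circle, and Zoll manifolds.

The strongest further results that I know are the following.

- Maspero [M2] proved growth at rate $t^r$ when $\operatorname{spec}K_0\subset\mathbb N+\lambda$, $V$ is $2\pi$-periodic, and the resonant average of $V$ satisfies a Mourre estimate. His applications include multiplicative potentials on the circle.
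- Maspero [M3] proved that this growth is generic for the oscillator on $\mathbb R$.
- Langella, Maspero and Rotolo [LMR] proved that it is generic for the isotropic oscillator on $\mathbb R^2$ with $2\pi$-periodic forcing. Their proof uses the density of Morse–Smale flows on surfaces, which fails in higher dimension. The same obstacle appears for transport equations in [RR].
- Bambusi, Grébert, Maspero and Robert [BGMR] proved $t^\varepsilon$ upper bounds under a Diophantine nonresonance condition.

Other classes of perturbations have also been studied; see [LZ] for unbounded quadratic ones and [FR] for potentials producing logarithmic growth.

### 1.2. Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We treat two models.

**(H) Harmonic oscillators.** Let $d\ge1$, $\nu\in(0,\infty)^d$ and $K_0=\frac12\sum_j\nu_j(D_j^2+x_j^2)$. Put
$$X=\mathbb C^d\setminus0,\qquad z_j=x_j+i\xi_j,\qquad I_j=|z_j|^2/2,\qquad k=I_1+\dots+I_d.$$
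A function $f$ has *degree* $m$ if $f(\sqrt s\,z)=s^mf(z)$ for $s>0$. The torus $\mathbb T^d$ acts by $\tau\cdot z=(e^{-i\tau_j}z_j)_j$. The class $S^m$ is defined by $|\partial^\alpha b|\le C_\alpha\langle z\rangle^{2m-|\alpha|}$, and $\operatorname{Op}$ is the Weyl quantization.

**(Z) Zoll manifolds.** Let $M$ be a closed connected Riemannian manifold of any dimension, all of whose geodesics have minimal period $2\pi$. Let $K_0=\sqrt{-\Delta+m_0^2}$ with $m_0\ge0$. Put $X=T^*M\setminus0$ and $k=|\xi|$. Degree refers to homogeneity in $\xi$. In this model we set $d=1$ and $\nu=1$, and $\mathbb T$ acts by the Hamiltonian flow of $k$. We take $S^m=S^m_{1,0}$ and fix a quantization $\operatorname{Op}$ sending real symbols to symmetric operators.

In both models $\Psi^m$ denotes the corresponding operator class. We put $\Sigma=\{k=1\}$ and $\Phi^tz=(t\nu)\cdot z$. Functions on $\Sigma$ are identified with functions of degree $0$. Before quantizing a homogeneous function, we multiply it by a fixed cutoff that vanishes near $k=0$ and equals $1$ for $k\ge1$.

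Fix any $\omega\in\mathbb R^n$. Our perturbations are
$$V(t)=\operatorname{Op}(v(\omega t,\cdot))+R(t),\qquad v\in C^\infty(\mathbb T^n\times\Sigma;\mathbb R).\tag{3}$$
Here $R$ is *admissible*: it is a bounded continuous family of symmetric operators in $\Psi^{-\kappa}$ for some $\kappa\in(0,1]$. It need not be small or quasi-periodic.

We say that (1) has the **cascade property** if there is a closed subspace $\mathcal N\subset L^2$ of infinite codimension such that, for every $r>0$ and every $\psi(0)\in\mathcal H^r\setminus\mathcal N$,
$$0<\liminf_{t\to+\infty}\frac{\|\psi(t)\|_r}{t^r}\le\limsup_{t\to+\infty}\frac{\|\psi(t)\|_r}{t^r}<\infty.$$
In particular, an open dense set of data in $\mathcal H^\infty=\bigcap_r\mathcal H^r$ then has optimal growth in all norms simultaneously.

### 1.3. New results

The resonance condition is
$$\text{there is } j\in\mathbb Z_{\ge0}^d\setminus\{0\}\ \text{ such that }\ j\cdot\nu\in\omega\cdot\mathbb Z^n.\tag{Res}$$

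**Theorem 1 (dichotomy).** Consider model (H) or (Z), with any $\omega\in\mathbb R^n$.

(a) If (Res) holds, there is an open dense set $\mathcal U\subset C^\infty(\mathbb T^n\times\Sigma;\mathbb R)$ such that (1), (3) has the cascade property for every $v\in\mathcal U$ and every admissible $R$.

(b) If (Res) fails, then for every $v$, every admissible $R$ and every $r>0$, the propagator of (1) has norm $o(t^r)$ in $\mathcal L(\mathcal H^r)$ as $t\to+\infty$.

The bound in (b) cannot be improved without further assumptions; see Proposition 9.

**Theorem 2 (multiplicative potentials).** In model (Z), assume (Res). For an open dense set of $v\in C^\infty(\mathbb T^n\times M;\mathbb R)$, the equation
$$i\partial_t\psi=\sqrt{-\Delta+m_0^2}\,\psi+v(\omega t,x)\psi$$
has the cascade property.

Theorems 1(a) and 2 follow from an explicit criterion. Define
$$h(z)=\lim_{T\to\infty}\frac1T\int_0^Tv(\omega t,\Phi^tz)\,dt,$$
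$$\Lambda=\{j\in\mathbb Z^d:j\cdot\nu\in\omega\cdot\mathbb Z^n\},\qquad \Gamma=\{\tau\in\mathbb T^d:e^{ij\cdot\tau}=1\ \text{for all }j\in\Lambda\}.$$
The *resonant average* $h$ is smooth and $\Gamma$-invariant (Lemma 4). The Lie algebra of $\Gamma$ is $\mathfrak g=\Lambda^\perp\subset\mathbb R^d$.

Assume (Res). In model (H) put
$$\Sigma_0=\{z\in\Sigma:\ b\cdot I(z)=0\text{ for all }b\in\mathfrak g\}.$$
This compact set is nonempty, since we may take $I(z)$ proportional to the vector $j$ in (Res). In model (Z), $\Gamma$ is finite and we put $\Sigma_0=\Sigma$.

We say that $h$ has a **nondegenerate extremum** if there are $p\in\Sigma_0$, $c>0$ and a sign such that
$$\pm(h(z)-h(p))\ge c\operatorname{dist}(z,\Gamma p)^2\qquad\text{for }z\in\Sigma_0\text{ near }p.\tag{4}$$
If $\Gamma$ is finite, this says that $h|_\Sigma$ has a critical point with definite Hessian.

**Theorem 3 (criterion).** If (Res) holds and $h$ has a nondegenerate extremum, then $\varepsilon v\in\mathcal U$ for every real $\varepsilon\neq0$.

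**Example 1.** On the unit sphere $S^N\subset\mathbb R^{N+1}$, take the potential $x_1\cos t+x_2\sin t$. On unit covectors $(x,\xi)$,
$$h=\tfrac12(x_1+\xi_2)=1-\tfrac14\big(|x-e_1|^2+|\xi-e_2|^2\big).$$
So every nonzero multiple of this potential has the cascade property, in every dimension.

**Example 2.** Let $\nu=(1,\sqrt2)$ and $v(\varphi,z)=x_1x_2\cos\varphi/k$. For $\omega=\sqrt2+1$ we get $h=\frac14\cos(\arg z_1+\arg z_2)$ on $\Sigma_0=\{|z_1|=|z_2|=1\}$, and Theorem 3 applies. For $\omega=\sqrt2-1$ there is still a resonance, but (Res) fails. No perturbation of the form (3) then produces growth $t^r$.

To my knowledge, generic optimal growth is new for oscillators in dimension $d\ge3$, for partially resonant oscillators, for quasi-periodic forcing, and for potentials on Zoll manifolds of dimension at least two. So is the characterization by (Res). The setting contains all three models of [M1]. We do not claim that every nonzero solution grows.

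**Method and credit.** The interaction picture comes from [GY, M1], and resonant averaging from [D, M2]. Escape functions for symbols of degree zero were developed in [CS, C2], and their contact geometry was used in [LMR]. Section 3 uses propagation observables in the style of Sigal and Soffer; see [HSS].

We add two ingredients. First, near an extremum of $h$ an escape function can be written down explicitly, with no information on the global dynamics. The model is the familiar fact that small standard spheres in a contact manifold are convex in the sense of Giroux [G]. Second, we localize in a slowly varying average $h_t$ in place of $h$, which removes all small-divisor conditions.

## 2. Preliminaries

### 2.1. Calculus

Let $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. We use the following standard facts [H, S]. The estimates depend on finitely many symbol seminorms.

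**(C1)** Operators in $\Psi^m$ map $\mathcal H^{r+m}$ boundedly to $\mathcal H^r$.

**(C2)** For $b\in S^m$ and $b'\in S^{m'}$,
$$\operatorname{Op}(b)\operatorname{Op}(b')-\operatorname{Op}(bb')\in\Psi^{m+m'-1},$$
$$i[\operatorname{Op}(b),\operatorname{Op}(b')]-\operatorname{Op}(\{b,b'\})\in\Psi^{m+m'-2}.$$

**(C3)** (Sharp Gårding inequality.) If $0\le b\in S^m$, then $\langle\operatorname{Op}(b)u,u\rangle\ge-C\|u\|^2_{(m-1)/2}$.

**(C4)** Operators of negative order are compact on $L^2$. If $e\not\equiv0$ has degree $0$, then $\operatorname{Op}(e)$ is not compact.

### 2.2. The interaction picture

In model (H) put $Q=0$. In model (Z), Colin de Verdière's theorem [C1] gives a symmetric $Q\in\Psi^{-1}$, commuting with $\Delta$, such that the spectrum of $K_0+Q$ lies in a translate of $\mathbb Z$.

Let $K=K_0+Q$ and $u(t)=e^{itK}\psi(t)$. Then $\|u(t)\|_r=\|\psi(t)\|_r$, and
$$i\partial_tu=W(t)u,\qquad W(t)=e^{itK}(V(t)-Q)e^{-itK}.$$
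Egorov's theorem gives
$$W(t)=\operatorname{Op}(w(t))+\widetilde R(t),\qquad w(t)=v(\omega t,\Phi^t\cdot),\tag{5}$$
with $\widetilde R$ admissible. The bounds are uniform in $t$. Indeed, in (H) Egorov's theorem is exact and $\Phi^t$ is a rotation, while in (Z) conjugation by $e^{itK}$ is $2\pi$-periodic.

Since $W$ is continuous with values in each $\mathcal L(\mathcal H^r)$, it has a propagator $U(t)$ on each $\mathcal H^r$, which is unitary on $L^2$. We write
$$\mathbf DB=\partial_tB+i[W,B],\qquad\text{so that}\qquad \partial_t(U^*BU)=U^*(\mathbf DB)U.$$

### 2.3. Averaging without small divisors

Write $|\cdot|_N$ for the $C^N(\Sigma)$ norm.

**Lemma 4.** The average $h$ exists and is smooth and $\Gamma$-invariant. There are $C^1$ families $h_t,y_t\in C^\infty(\Sigma;\mathbb R)$ such that $w(t)=h_t+\partial_ty_t$ and, for every $N$,
$$|h_t-h|_N\to0,\qquad |y_t|_N=o(t),\qquad \int_1^\infty\Big(|\partial_th_t|_N+\frac{|y_t|_N}{t^2}\Big)dt<\infty.\tag{6}$$

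*Proof.* Expand $(\varphi,\tau)\mapsto v(\varphi,\tau\cdot z)$ in a Fourier series. This gives
$$w(t)=\sum_{\alpha=(\ell,j)\in\mathbb Z^{n+d}}e^{i\lambda_\alpha t}w_\alpha,\qquad\lambda_\alpha=\ell\cdot\omega+j\cdot\nu,\qquad\sum_\alpha(1+|\alpha|)|w_\alpha|_N<\infty.\tag{7}$$
Thus $h=\sum_{\lambda_\alpha=0}w_\alpha$. We have $w_\alpha(\tau\cdot z)=e^{ij\cdot\tau}w_\alpha(z)$, and $\lambda_\alpha=0$ implies $j\in\Lambda$. Hence $h$ is $\Gamma$-invariant.

Put
$$h_t=\sum_\alpha e^{-\lambda_\alpha^2t^2}w_\alpha,\qquad y_t=\int_0^t(w(s)-h_s)\,ds.$$
Then $|h_t-h|_N\to0$ and $\int_0^\infty|\partial_th_t|_N\,dt\le\sum_\alpha|w_\alpha|_N$.

Terms with $\lambda_\alpha=0$ do not contribute to $y_t$. For $\lambda\ne0$,
$$\Big|\int_0^t(e^{i\lambda s}-e^{-\lambda^2s^2})\,ds\Big|\le3\min(|\lambda|t^2,|\lambda|^{-1}),\qquad \int_0^\infty\frac{\min(|\lambda|t^2,|\lambda|^{-1})}{t^2}\,dt=2.$$
The last value is independent of $\lambda$, so summing over $\alpha$ gives the integral bound in (6). The minimum is at most $t$, and it is $o(t)$ for each fixed $\lambda$. Dominated convergence gives $|y_t|_N=o(t)$. ∎

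## 3. A propagation theorem

An **escape pair** for $h\in C^\infty(\Sigma;\mathbb R)$ consists of a number $E$ and a smooth real function $a$ of degree $1$ on $X$ such that
$$\{h,a\}>0\ \text{ on }\{h=E,\ a\ge0\},\qquad \{h=E,\ a>0\}\ne\emptyset.\tag{8}$$
Positivity is required only on part of one energy level.

**Lemma 5.** A given escape pair for $h$ is an escape pair for every function sufficiently $C^1$-close to $h$.

*Proof.* By compactness of $\Sigma$, there are $c,\eta>0$ such that
$$\{h,a\}\ge4c\quad\text{on }\{|h-E|\le2\eta,\ a\ge0\}.\tag{9}$$
So the first condition in (8) is open. At a point with $h=E$ and $a>0$ we have $dh\ne0$. Thus $h-E$ changes sign in a connected neighbourhood of that point on which $a>0$. This persists under perturbation and gives the second condition. ∎

**Theorem 6.** Let $W(t)=\operatorname{Op}(w(t))+\widetilde R(t)$, where $w$ is bounded and continuous in $C^\infty(\Sigma;\mathbb R)$ and $\widetilde R$ is admissible. Assume that $w(t)=h_t+\partial_ty_t$ with real $C^1$ families satisfying (6), and that $h$ has an escape pair. Then there is a bounded, non-compact operator $P$ on $L^2$ such that
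$$\liminf_{t\to+\infty}t^{-r}\|U(t)u_0\|_r\ge c_r\|Pu_0\|_0\qquad(r>0,\ u_0\in\mathcal H^r),$$
with $c_r>0$.

Together with (2), this gives the cascade property, with $\mathcal N=\ker P$.

*Proof.* **Step 1: the observable.** Take $c,\eta$ as in (9). Take $z_0\in\Sigma$ with $h(z_0)=E$ and $a(z_0)>0$. Throughout the proof $t$ is large, so that
$$\{h_t,a\}\ge3c\quad\text{on }\{|h_t-E|\le\eta,\ a\ge0\}.$$
Choose $0<\delta<a(z_0)$ such that $\delta|\{h_t,k\}|\le c$ for all these $t$.

Let $0\le g\in C_c^\infty(E-\eta,E+\eta)$ equal $1$ near $E$. Let $F$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. Define
$$\sigma_t=\frac{a-ct}{k},\qquad b_t=g(h_t)F(\sigma_t),\qquad B(t)=\operatorname{Op}(b_t).$$
On $\operatorname{supp}b_t$ we have $a\ge ct$, hence $k\ge c_1t$ for some $c_1>0$. In this region $\sigma_t$ satisfies $S^0$ estimates uniformly in $t$. Therefore
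$$t^mb_t\ \text{ is bounded in }S^m\text{ for every }m\ge0.\tag{10}$$
Write $\partial_tb_t=b^{(1)}_t+b^{(2)}_t$, where
$$b_t^{(1)}=g'(h_t)(\partial_th_t)F(\sigma_t),\qquad b_t^{(2)}=-c\,g(h_t)F'(\sigma_t)/k.$$
Each $S^0$ seminorm of $b^{(1)}_t$, and each $S^1$ seminorm of $tb_t^{(1)}$, is $O(|\partial_th_t|_N)$ for some $N$. The family $t^2b^{(2)}_t$ is bounded in $S^1$.

**Step 2: positivity.** Since $\{h_t,g(h_t)\}=0$,
$$\partial_tb_t+\{h_t,b_t\}=b_t^{(1)}+q_t,\qquad q_t=\frac{g(h_t)F'(\sigma_t)}{k}\Big(\{h_t,a\}-c-\sigma_t\{h_t,k\}\Big).$$
Where $g(h_t)F'(\sigma_t)\ne0$, the expression in parentheses is at least $3c-c-c$. So $q_t\ge0$. The family $t^2q_t$ is bounded in $S^1$, and (C3) gives $\operatorname{Op}(q_t)\ge-Ct^{-2}$.

Fix $N$ large and put
$$\epsilon(t)=t^{-1-\kappa}+|\partial_th_t|_N+t^{-2}|y_t|_N.$$
This function is integrable at infinity. By (C2) and (10) with $m=2$,
$$\partial_tB+i[\operatorname{Op}(h_t),B]\ge-C\epsilon(t).\tag{11}$$

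**Step 3: removing the oscillation.** Let $Y=\operatorname{Op}(y_t)$ and $\widetilde B=B-i[Y,B]$. This operator is symmetric, and
$$\|\widetilde B-B\|\le C|y_t|_N/t\to0.$$
Since $W=\operatorname{Op}(h_t)+\partial_tY+\widetilde R$, the terms $[\partial_tY,B]$ cancel in $\mathbf D\widetilde B$, leaving
$$\mathbf D\widetilde B=\partial_tB+i[\operatorname{Op}(h_t),B]+i[\widetilde R,B]-i[Y,\partial_tB]+[W,[Y,B]].$$
By Step 1 and (C1)–(C2), the $L^2$ operator norms of the last three terms satisfy
$$\|[\widetilde R,B]\|\le Ct^{-1-\kappa},\qquad\|[W,[Y,B]]\|\le Ct^{-2}|y_t|_N,$$
$$\|[Y,\partial_tB]\|\le C|y_t|_N\big(t^{-1}|\partial_th_t|_N+t^{-2}\big).$$
As $|y_t|_N=O(t)$, all three are $O(\epsilon(t))$. With (11) we obtain $\mathbf D\widetilde B\ge-C\epsilon(t)$.

**Step 4: the limit.** The bounded family
$$U(t)^*\widetilde B(t)U(t)-C\int_t^\infty\epsilon(s)\,ds$$
is nondecreasing. It therefore converges strongly to a bounded self-adjoint operator $P$. Hence $U(t)^*B(t)U(t)\to P$ strongly, and for a fixed large $T$,
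$$P\ge U(T)^*B(T)U(T)-\tfrac12.\tag{12}$$
By (10) and (C1), $\|B(t)u\|_0\le C_rt^{-r}\|u\|_r$. Taking $u=U(t)u_0$ proves the stated lower bound.

It remains to show that $P$ is not compact. Since $a(z_0)>\delta$ and $T$ is large, $b_T=1$ for large $k$ in a conic neighbourhood of $z_0$. Let $e\not\equiv0$ have degree $0$ and be supported in that neighbourhood. By (C2) and (C4), $(1-B(T))\operatorname{Op}(e)$ is compact, whereas $\operatorname{Op}(e)$ is not.

Choose $f_j\rightharpoonup0$ with $\|\operatorname{Op}(e)f_j\|_0=1$, and put $u_j=U(T)^*\operatorname{Op}(e)f_j$. Then $u_j\rightharpoonup0$, while (12) gives $\liminf\langle Pu_j,u_j\rangle\ge\frac12$. So $P$ is not compact. ∎

## 4. Escape pairs near an extremum

**Proposition 7.** Assume (Res). Every $\Gamma$-invariant $h\in C^\infty(\Sigma;\mathbb R)$ with a nondegenerate extremum has an escape pair.

*Proof.* Let $p$ be as in (4). Write $h=h(p)+\varsigma f$ with $\varsigma=\pm1$, so that $f\ge c\operatorname{dist}(\cdot,\Gamma p)^2$ on $\Sigma_0$ near $\Gamma p$.

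**Step 1: coordinates.** We construct canonical coordinates
$$(\vartheta_i,J_i)_{0\le i<s},\qquad\zeta=(\zeta',\zeta'')$$
in a conic neighbourhood of $p$. Here $\{J_i,\vartheta_i\}=1$, and $\zeta$ is a complex vector. The functions $\vartheta$, $J$, $\zeta$ have degrees $0$, $1$, $\frac12$. At $p$, $J_0=1$ and all other coordinates vanish.

In model (Z), take coordinates $\vartheta$ on $M$ centred at the base point of $p$, with $p=d\vartheta_0$. Let $J$ be the dual coordinates. There is no $\zeta$, the finite group $\Gamma$ acts freely, and we set $l=0$.

In model (H), let $S=\{j:p_j\ne0\}$ and $s=|S|$. Let $\Gamma_p$ be the stabilizer of $p$. Its Lie algebra is $\mathfrak g_p=\{b\in\mathfrak g:b|_S=0\}$. Choose a basis $c^1,\dots,c^l$ of a complement of $\mathfrak g_p$ in $\mathfrak g$. The restrictions $c^i|_S$ are independent. They are orthogonal to $I(p)$, because $p\in\Sigma_0$.

Add vectors $c^{l+1},\dots,c^{s-1}\in\mathbb R^d$ so that the restrictions form a basis of $I(p)^\perp\subset\mathbb R^S$, and put $c^0=(1,\dots,1)$. Define
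$$J_i=c^i\cdot I,\qquad -\arg(z_j/p_j)=\sum_i\vartheta_ic^i_j\quad(j\in S),\qquad\zeta_j=z_j\exp\Big(\sqrt{-1}\sum_i\vartheta_ic_j^i\Big)\quad(j\notin S).$$
These coordinates are canonical. Indeed, on the dense set where all $z_j\neq0$,
$$-\sum_jI_j\,d\arg z_j=\sum_iJ_i\,d\vartheta_i-\sum_{j\notin S}\tfrac12|\zeta_j|^2\,d\arg\zeta_j.$$

For $1\le i\le l$, the one-parameter subgroup generated by $c^i$ translates $\vartheta_i$ and fixes the other coordinates. The group $\Gamma_p$ fixes $(\vartheta,J)$ and multiplies each $\zeta_j$ by a character. Let $\zeta'$ consist of the components with trivial character, and $\zeta''$ of the others. For $b\in\mathfrak g_p$, the function $b\cdot I$ is a quadratic form in $\zeta''$ alone.

In both models we therefore have, near $p$,
$$\Sigma_0=\Sigma\cap\{J_1=\dots=J_l=0,\ \zeta''\in\mathcal C\},\tag{13}$$
where $\mathcal C$ is a closed cone containing $0$.

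We also note an extension property. If $\gamma\in\Gamma$ and both $z$ and $\gamma\cdot z$ are close to $p$, then $\gamma$ is close to $\Gamma_p$. So $\gamma$ is the product of an element of $\Gamma_p$ and a small translation in $\vartheta_1,\dots,\vartheta_l$. Consequently, a homogeneous function defined near $p$ and independent of $\vartheta_1,\dots,\vartheta_l,\zeta''$ extends $\Gamma$-invariantly to a conic neighbourhood of $\Gamma p$.

**Step 2: the Taylor expansion.** Put
$$A=J_0\vartheta_0+\frac12\sum_{i>l}J_i\vartheta_i,$$
$$\theta=\frac A{J_0},\qquad\alpha=\Big(\big(\vartheta_i,J_i/J_0\big)_{i>l},\ \zeta'/\sqrt{J_0}\Big),\qquad\beta=\zeta''/\sqrt{J_0}.$$
We regard $\alpha$ and $\beta$ as real vectors; either may be absent. We have $\{A,J_0\}=-J_0$ and $\{A,\zeta\}=0$. For $i>l$ we have $\{A,J_i\}=-J_i/2$ and $\{A,\vartheta_i\}=\vartheta_i/2$. Hence
$$\{A,\theta\}=\theta,\qquad\{A,\alpha\}=\alpha/2,\qquad\{A,\beta\}=\beta/2.\tag{14}$$

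The functions $\theta,\alpha,\beta$ and $(\vartheta_i,J_i/J_0)_{1\le i\le l}$ are coordinates on $\Sigma$ near $p$. On $\Sigma_0$, the quantity $\varrho=|(\theta,\alpha,\beta)|$ is comparable to the distance to $\Gamma p$.

The function $f$ does not depend on $\vartheta_1,\dots,\vartheta_l$. Let $f_0(\theta,\alpha,\beta)$ be its restriction to $J_1=\dots=J_l=0$. By (13),
$$f_0(0)=0,\qquad f_0\ge c\varrho^2\quad\text{whenever }\beta\in\mathcal C.$$
The average of $\beta$ over $\Gamma_p$ is zero, so invariance gives $\partial_\beta f_0(\theta,\alpha,0)=0$. Also, $f_0(\theta,\alpha,0)$ has a nondegenerate minimum at $0$. Completing the square in its Hessian gives
$$f_0=c_0\theta^2+Q_1(\alpha-\theta e)+Q_2(\beta)+O(\varrho^3).\tag{15}$$
Here $c_0>0$, $e$ is a fixed vector, $Q_1$ is a positive definite quadratic form, and $Q_2$ is a quadratic form with $Q_2(\beta)\ge c|\beta|^2$ on $\mathcal C$.

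**Step 3: a local escape function.** At $p$,
$$d\theta=d\vartheta_0,\qquad d\alpha=((d\vartheta_i,dJ_i)_{i>l},d\zeta'),\qquad d\beta=d\zeta''.$$
So the matrix of Poisson brackets of the components of $\alpha$ is invertible at $p$, and their brackets with $\theta$ and $\beta$ vanish there. Choose a linear form $L$ with $\{L(\alpha),\alpha\}(p)=e$, and put
$$a_0=(2+L(\alpha))A.$$
For any function $\phi$,
$$\{a_0,\phi\}=(2+L(\alpha))\{A,\phi\}+\theta J_0\{L(\alpha),\phi\}.$$
When $\phi$ is a component of $(\theta,\alpha,\beta)$, all terms have degree $0$ and are independent of $\vartheta_1,\dots,\vartheta_l$. By (14), on $\Sigma_0$ near $p$,
$$\{a_0,\theta\}=2\theta+O(\varrho^2),\qquad\{a_0,\alpha\}=\alpha+\theta e+O(\varrho^2),\qquad\{a_0,\beta\}=\beta+O(\varrho^2).$$
In particular, $\{a_0,\alpha-\theta e\}=\alpha-\theta e+O(\varrho^2)$. For $1\le i\le l$ we have $\{a_0,J_i\}=0$, so $\{a_0,J_i/J_0\}=0$ on $\Sigma_0$. The chain rule and (15) now give, on $\Sigma_0$ near $p$,
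$$\{a_0,f\}=4c_0\theta^2+2Q_1(\alpha-\theta e)+2Q_2(\beta)+O(\varrho^3)\ge c'\varrho^2,\tag{16}$$
with $c'>0$.

By Step 1, $a_0$ extends invariantly to a conic neighbourhood of $\Gamma p$. Thus, for some $r_0>0$, it is defined on $\{\operatorname{dist}(\cdot,\Gamma p)<3r_0\}\subset\Sigma$, and
$$\{h,-\varsigma a_0\}=\{a_0,f\}>0$$
at all points of this set that lie in $\Sigma_0\setminus\Gamma p$. Shrinking $r_0$, we may assume that (4) holds on the same neighbourhood.

Let $\chi$ have degree $0$, equal $1$ where the distance to $\Gamma p$ is at most $r_0$, and vanish where it is at least $2r_0$. Define
$$a_1=-\varsigma\chi a_0-(1-\chi)k,\qquad E=h(p)+\varsigma e_0,$$
with $e_0>0$ small. By (4), $\Sigma_0\cap\{h=E\}$ does not meet the region where the distance lies in $[r_0,2r_0]$. Beyond that region $a_1<0$. Hence
$$\{h,a_1\}>0\quad\text{on the compact set }\mathcal K=\Sigma_0\cap\{h=E,\ a_1\ge0\}.\tag{17}$$

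The $\theta$-axis lies in $\Sigma_0$. On it, $a_0=2J_0\theta$, and $f$ takes the value $e_0$ on both sides of $0$. So $a_1>0$ at some point of $\mathcal K$. If $\mathfrak g=0$, then $\Sigma_0=\Sigma$ and the proof is complete.

**Step 4: leaving $\Sigma_0$.** Suppose $\mathfrak g\ne0$. Let $\mu=(b\cdot I)_b$, where $b$ runs over a basis of $\mathfrak g$. Then $\Sigma_0=\Sigma\cap\{\mu=0\}$, and invariance of $h$ gives $\{h,\mu\}=0$.

Choose $\delta>0$ so small that $\{h,a_1\}>\delta\max_\Sigma|\{h,k\}|$ on a neighbourhood $\mathcal O$ of $\mathcal K$ in $\Sigma$. For a large constant $C_*$, put
$$\rho=(a_1^2+\delta^2k^2)^{1/2},\qquad a=a_1-C_*|\mu|^2/\rho.$$
This function has degree $1$ and equals $a_1$ on $\Sigma_0$. So the second condition in (8) holds.

On $\{a\ge0\}$ we have $a_1\ge0$ and $C_*|\mu|^2\le\rho^2$. By compactness, $\Sigma\cap\{h=E,\ a\ge0\}\subset\mathcal O$ once $C_*$ is large. On this set,
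$$\{h,a\}=\{h,a_1\}+\frac{C_*|\mu|^2}{\rho^2}\cdot\frac{a_1\{h,a_1\}+\delta^2k\{h,k\}}{\rho}\ \ge\ \{h,a_1\}-\delta|\{h,k\}|>0.$$
Thus $(E,a)$ is an escape pair. ∎

## 5. Proofs of Theorems 1(a), 2 and 3

Assume (Res). Let $\mathcal U$ be the set of $v$ whose resonant average has an escape pair.

By (5), Lemma 4, Theorem 6 and (2), each $v\in\mathcal U$ has the cascade property for every admissible $R$. The map $v\mapsto h$ is continuous for the $C^1$ norms, because the maps $\Phi^t$ belong to a smooth action of a compact group. So $\mathcal U$ is open, by Lemma 5. Proposition 7, applied to $\varepsilon h$, proves Theorem 3. Only the two density statements remain.

**Lemma 8.** Every $\Gamma$-invariant $f\in C^\infty(\Sigma;\mathbb R)$ is the resonant average of some $v_f\in C^\infty(\mathbb T^n\times\Sigma;\mathbb R)$.

*Proof.* Write $f=\sum_jf_j$ with $f_j(\tau\cdot z)=e^{ij\cdot\tau}f_j(z)$. Invariance forces $f_j=0$ for $j\notin\Lambda$. Since $\Lambda$ is a free abelian group, there is a homomorphism $\ell:\Lambda\to\mathbb Z^n$ with $\ell(j)\cdot\omega=j\cdot\nu$. Put
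$$v_f(\varphi,z)=\sum_{j\in\Lambda}e^{-i\ell(j)\cdot\varphi}f_j(z).$$
This function is real, and it is smooth because $|\ell(j)|\le C|j|$. It satisfies $v_f(\omega t,\Phi^tz)=f(z)$. ∎

**Density in Theorem 1(a).** Given $v$, let $p$ maximize $h$ on $\Sigma_0$. Use a $\Gamma$-invariant metric on $\Sigma$, and choose a smooth invariant $f$ equal to $\operatorname{dist}(\cdot,\Gamma p)^2$ near $\Gamma p$. For every $\varepsilon>0$, the average $h-\varepsilon f$ of $v-\varepsilon v_f$ satisfies (4). Hence $v-\varepsilon v_f\in\mathcal U$. ∎

**Proof of Theorem 2.** Multiplication by $v(\omega t,x)$ has the form (3). The potentials belonging to $\mathcal U$ form an open set, and we show that it is dense.

Write $\Lambda=q\mathbb Z$ with $q\ge1$, and choose $\ell\in\mathbb Z^n$ with $\ell\cdot\omega=q$. Given a potential $v$, let $p$ maximize its average $h$ on $\Sigma$. Let $\gamma_z(t)$ be the base point of $\Phi^tz$, and put $\gamma=\gamma_p$. Fix an embedding $\iota$ of $M$ in a Euclidean space, and define
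$$v_*(\varphi,x)=\prod_{j=0}^{q-1}\Big|\iota(x)-\iota\Big(\gamma\Big(\frac{\ell\cdot\varphi+2\pi j}{q}\Big)\Big)\Big|^2.$$
Shifting $\varphi$ by an element of $2\pi\mathbb Z^n$ permutes the factors, so $v_*$ is smooth on $\mathbb T^n\times M$. Its resonant average is
$$f(z)=\frac1{2\pi}\int_0^{2\pi}|\iota(\gamma_z(t))-\iota(\gamma(t))|^2\,G(t,\gamma_z(t))\,dt,$$
where $G(t,x)=\prod_{j=1}^{q-1}|\iota(x)-\iota(\gamma(t+2\pi j/q))|^2$. Thus $f\ge0$ and $f(p)=0$.

A nonzero vector $\zeta\in T_p\Sigma$ determines a nonzero Jacobi field $\mathcal J$ along $\gamma$, and
$$\operatorname{Hess}_pf(\zeta,\zeta)=\frac1\pi\int_0^{2\pi}|d\iota\,\mathcal J(t)|^2\,G(t,\gamma(t))\,dt.$$
The function $G(t,\gamma(t))$ has only finitely many zeros. Otherwise, for some $1\le j<q$, the geodesics $\gamma(t)$ and $\gamma(t+2\pi j/q)$ would agree on a set with an accumulation point. Their positions and velocities would agree at that point, contradicting minimality of the period $2\pi$.

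The Hessian is therefore positive definite. So $h-\varepsilon f$ has a nondegenerate maximum at $p$, and $v-\varepsilon v_*\in\mathcal U$ for every $\varepsilon>0$. ∎

**Remark.** Suppose $n=1$, $\omega=1$ and $\nu\in\mathbb N^d$. Then continuity of $v$ in time, with values in $C^\infty(\Sigma)$, suffices. Indeed $w$ is periodic, so in Lemma 4 we may take $h_t=h$ and the bounded function $y_t=\int_0^t(w(s)-h)\,ds$. Thus Theorem 1(a) holds in every dimension in the regularity class used in [M3, LMR].

## 6. When (Res) fails

**Proof of Theorem 1(b).** We first find a positive function $\mathsf n$ of degree $1$ with $\{h,\mathsf n\}=0$.

In model (Z), $\Lambda=\{0\}$ and $\Gamma=\mathbb T$. Take $\mathsf n=k$ and $\mathsf N=1+K_0$.

In model (H), the real span of $\Lambda$ does not meet the simplex $\{I_j\ge0,\ \sum_jI_j=1\}$. Otherwise the intersection would be a nonempty rational polytope, and a multiple of one of its vertices would satisfy (Res). Separating the simplex from the subspace gives $b\in\Lambda^\perp$ with all $b_j>0$. Take
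$$\mathsf n=b\cdot I,\qquad\mathsf N=1+\tfrac12\sum_jb_j(D_j^2+x_j^2).$$

In both models $\mathsf N$ has principal symbol $\mathsf n$, and $\|\mathsf N^ru\|_0$ is equivalent to $\|u\|_r$.

Fix an integer $r\ge1$ and $\varepsilon>0$. Truncating (7), write
$$w(t)=h+\partial_ty(t)+e(t),\qquad\sup_{t}\sup_\Sigma|\{e(t),\mathsf n\}|\le\varepsilon.$$
Here $y(t)$ is a real finite sum of terms $e^{i\lambda_\alpha t}w_\alpha/(i\lambda_\alpha)$ with $\lambda_\alpha\ne0$. Both $y$ and $e$ are bounded in $C^\infty(\Sigma)$.

Put $Y=\operatorname{Op}(y)$ and $\mathcal G=\mathsf N^{2r}-i[Y,\mathsf N^{2r}]$. Then
$$\mathbf D\mathcal G=i[W-\partial_tY,\mathsf N^{2r}]+[W,[Y,\mathsf N^{2r}]].$$
This equals $\operatorname{Op}(2r\,\mathsf n^{2r-1}\{e,\mathsf n\})$ modulo a bounded family in $\Psi^{2r-1-\kappa}$. By (C3) and interpolation,
$$\langle\mathbf D\mathcal G\,u,u\rangle\le3r\varepsilon\|\mathsf N^{r-1/2}u\|_0^2+C_\varepsilon\|u\|_0^2.\tag{18}$$

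Let $u(t)$ be a solution with $u(0)\in\mathcal H^\infty$ and $\|\mathsf N^ru(0)\|_0\le1$. Then $\|u(t)\|_0\le1$, so
$$\|\mathsf N^{r-1/2}u\|_0^2\le\|\mathsf N^ru\|_0^{2-1/r}.$$
The operator $[Y,\mathsf N^{2r}]$ has order $2r-1$. We can therefore choose $C'_\varepsilon$, independent of the solution, so large that $m(t)=\langle\mathcal Gu,u\rangle+C_\varepsilon'$ satisfies
$$m\ge\tfrac12\|\mathsf N^ru\|_0^2+1,\qquad r\varepsilon\,m^{1-1/(2r)}\ge C_\varepsilon.$$
Now (18) gives $m'\le7r\varepsilon\,m^{1-1/(2r)}$. Integrating,
$$\|\mathsf N^ru(t)\|_0\le\sqrt2\,(C_\varepsilon''+4\varepsilon t)^r.$$
By density of $\mathcal H^\infty$,
$$\limsup_{t\to\infty}t^{-r}\|U(t)\|_{\mathcal L(\mathcal H^r)}\le C_r\varepsilon^r.$$
Since $\varepsilon$ is arbitrary, this proves the claim for integer $r$. Interpolation with $L^2$, on which $U(t)$ is unitary, gives all $r>0$. ∎

**Proposition 9 (sharpness).** Fix either model, $n=1$, $R=0$ and $r>0$. Let $g(t)>0$ tend to $0$ as $t\to\infty$. For a residual set of $(\omega,v)\in\mathbb R\times C^\infty(\mathbb T\times\Sigma;\mathbb R)$, condition (Res) fails and yet some solution in $\mathcal H^r$ satisfies
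$$\limsup_{t\to\infty}\frac{\|\psi(t)\|_r}{g(t)t^r}=\infty.$$

*Proof.* For $m\in\mathbb N$, let $\mathcal O_m$ be the set of $(\omega,v)$ such that $\|U(t)\|_{\mathcal L(\mathcal H^r)}>mg(t)t^r$ for some $t\ge m$. By Duhamel's formula, $U(t)$ depends continuously on $(\omega,v)$ for fixed $t$. So $\mathcal O_m$ is open.

The frequencies satisfying (Res) form a countable set. This set is dense, since it contains $\nu_1\mathbb Q\setminus\{0\}$. By Theorem 1(a), $\mathcal O_m$ is dense.

Intersect all the sets $\mathcal O_m$ and remove the frequencies satisfying (Res). The resulting set is residual, and for each of its elements the uniform boundedness principle gives the required solution. ∎

## References

[BGMR] D. Bambusi, B. Grébert, A. Maspero, D. Robert, *Growth of Sobolev norms for abstract linear Schrödinger equations*, J. Eur. Math. Soc. 23 (2021), 557–583.

[C1] Y. Colin de Verdière, *Sur le spectre des opérateurs elliptiques à bicaractéristiques toutes périodiques*, Comment. Math. Helv. 54 (1979).

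[C2] Y. Colin de Verdière, *Spectral theory of pseudo-differential operators of degree 0 and application to forced linear waves*, arXiv:1804.03367.

[CS] Y. Colin de Verdière, L. Saint-Raymond, *Attractors for two dimensional waves with homogeneous Hamiltonians of degree 0*, arXiv:1801.05582.

[D] J.-M. Delort, *Growth of Sobolev norms for solutions of time dependent Schrödinger operators with harmonic oscillator potential*, Comm. Partial Differential Equations 39 (2014).

[FR] E. Faou, P. Raphaël, *On weakly turbulent solutions to the perturbed linear harmonic oscillator*, Amer. J. Math. 145 (2023).

[G] E. Giroux, *Convexité en topologie de contact*, Comment. Math. Helv. 66 (1991).

[GY] S. Graffi, K. Yajima, *Absolute continuity of the Floquet spectrum for a nonlinearly forced harmonic oscillator*, Comm. Math. Phys. 215 (2000).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, Chapter 18.

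[HSS] W. Hunziker, I. M. Sigal, A. Soffer, *Minimal escape velocities*, Comm. Partial Differential Equations 24 (1999).

[LMR] B. Langella, A. Maspero, M. T. Rotolo, *Growth of Sobolev norms for completely resonant quantum harmonic oscillators on $\mathbb R^2$*, arXiv:2410.00850.

[LZ] Z. Liang, Z. Zhao, *Generalized reducibility and growth of Sobolev norms*, arXiv:2603.20834.

[M1] A. Maspero, *Lower bounds on the growth of Sobolev norms in some linear time dependent Schrödinger equations*, Math. Res. Lett. 26 (2019), 1197–1215.

[M2] A. Maspero, *Growth of Sobolev norms in linear Schrödinger equations as a dispersive phenomenon*, arXiv:2101.09055.

[M3] A. Maspero, *Generic transporters for the linear time dependent quantum harmonic oscillator on $\mathbb R$*, arXiv:2202.07974.

[MR] A. Maspero, D. Robert, *On time dependent Schrödinger equations: global well-posedness and growth of Sobolev norms*, arXiv:1610.03359.

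[RR] G. Rivière, M. T. Rotolo, *Sobolev instability for perturbations of periodic transport equations*, arXiv:2510.17350.

[S] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, Springer.
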